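\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\esup}{ess\,sup}

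\title{Random dynamical systems for conservative SPDEs\\ from pathwise stability alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short, self-contained proof is given of the theorem of Fehrman, Gess and Gvalani that conservative SPDEs generate random dynamical systems. Continuity in the initial time is shown to follow from pathwise stability and the continuity of trajectories. Gradient estimates, Kolmogorov's criterion and perfection theorems are therefore not needed, and the noise need not be small beyond stochastic coercivity. A short proof of the ergodicity criterion of the same authors is included.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the random dynamical system (RDS) generated by the conservative SPDE
\begin{equation}\label{spde}
\partial_t\rho=\Delta\Phi(\rho)-\nabla\cdot\nu(\rho)-\nabla\cdot B(\rho)-f(\rho)-\sqrt\varepsilon\,\nabla\cdot(\sigma(\rho)\dot\xi)
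\end{equation}
on the torus $\T^d$. Here $\Phi,\nu,f,\sigma$ act pointwise, $B$ may be nonlocal, and $\dot\xi$ is an It\^o noise correlated in space. Such equations model the fluctuations of particle densities.

An SPDE is solved outside a null set that depends on the initial time and the initial datum. An RDS is a single version that satisfies the cocycle identity for all times, data and noise paths. Fehrman, Gess and Gvalani \cite{FGG} constructed such a version for \eqref{spde}, starting from the almost sure estimate
\begin{equation}\label{stab}
\|\rho^1_t-\rho^2_t\|_{L^1}\le e^{Lt}\|\rho^1_0-\rho^2_0\|_{L^1}.
\end{equation}
This estimate controls the initial datum. To control the initial time, they bound high moments of $\|\nabla\Phi(\rho)\|_{L^2}$ through a nonlinear Galerkin scheme, which requires small $\varepsilon$, and apply Kolmogorov's criterion. They then build a semiflow and a crude cocycle in several stages and invoke the perfection theorem of \cite{KS}.

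We show that \eqref{stab} controls the initial time as well. Suppose that the solution started at $x$ could leave a ball around $x$ within time $h$ with probability of order $h$. By \eqref{stab} and the independence of the noise increments, a trajectory near $x$ would then jump at a positive rate. Trajectories are continuous, so the probability is $o(h)$. This permits a union bound over $O(1/h)$ initial times, and \eqref{stab} handles the times in between. The cocycle identity then follows from the uniqueness of a continuous version. The outcome is the following theorem.

\begin{theorem}[see Theorem~\ref{thm:rds}]\label{thm:intro}
Under Assumptions~\ref{ass:noise} and~\ref{ass:coef}, the kinetic solutions of \eqref{spde} generate a continuous RDS that satisfies \eqref{stab} for every noise path.
\end{theorem}

This is \cite[Theorems~1.1 and~4.17]{FGG} without the hypothesis $\varepsilon<\varepsilon_0$, the decay of $\Phi''$ and $\sigma''$, or the bound on second derivatives of the noise. We also prove \eqref{stab} and the existence of solutions, and we use no result of \cite{FGG}.

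One point of the statement in \cite{FGG} needs correction. The state space there is the cone $L^1_+$ of nonnegative functions. We prove the theorem on $L^1_+$ when $\nabla\cdot B$ vanishes on it. Otherwise solutions leave $L^1_+$, and \eqref{stab} can fail for the nonnegative kinetic solutions defined in \cite{FGG}; see Remark~\ref{rem:B}. For general $B$ we therefore prove the theorem on all of $L^1$. In that case we ask $\nu$ to be locally Lipschitz also at zero. (The proof of \cite[Proposition~3.3]{FGG} uses a global Lipschitz bound on $\nu$.)

Since our construction uses no regularity, it also applies to equations not covered by \cite{FGG}.

\begin{example}[Dean--Kawasaki equation]\label{ex:DK}
The Stratonovich equation
\[
\partial_t\rho=\Delta\rho-\nabla\cdot(\sqrt\rho\circ\dot\xi),
\]
with $\xi$ as in Assumption~\ref{ass:noise} and no smoothing of the square root, generates a continuous, non-expansive RDS on $L^1_+$. See Remark~\ref{rem:DK}.
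\end{example}

The second result of \cite{FGG} rests on an abstract ergodicity criterion, proved there by an iterated coupling argument. We replace the iteration by one application of the Krylov--Bogoliubov method.

\begin{theorem}[see Theorem~\ref{thm:erg} and Corollary~\ref{cor:erg}]
A non-expansive Markov process with tight time averages and the support property of Assumption~\ref{ass:erg} has a unique invariant measure, to which its law converges weakly from every initial distribution.
\end{theorem}

\subsection{Overview of the literature}

For SDEs, flows are obtained from Kolmogorov's criterion \cite{Kun} and turned into perfect cocycles by the results of \cite{AS,KS,LSV}. The perfection theorems of \cite{KS,LSV} assume continuity, or right continuity, in the initial time. From these works we borrow the device of imposing conditions at Lebesgue-almost every time, which produces a shift-invariant set. The $o(h)$ bound on exit probabilities of continuous Markov processes goes back to Ray \cite{Ray}. To our knowledge, it has not been used to derive continuity in the initial time from \eqref{stab}.

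For SPDEs, a probabilistic construction of flows with linear noise is due to Flandoli \cite{Fla}. Pathwise methods give an RDS for conservative equations with smooth coefficients \cite{FG19}; see \cite{LPW} for a recent kinetic model and further references. The estimate \eqref{stab} with $f=B=0$ is due to Fehrman and Gess \cite{FG24}. Our proof of it is their doubling and cutoff argument, shortened by organizing it around the Hessian of a smoothed minimum. Our existence proof starts from monotonicity in $H^{-1}$, as in Djurdjevac, Kremp and Perkowski \cite{DKP}, and uses a Moser-type iteration.

Criteria close to Theorem~\ref{thm:erg} appear in the theory of equicontinuous semigroups \cite{KPS,BKS} and of generalized couplings \cite{KuS}. The use of independent copies goes back to Doeblin. Ergodicity of the Dean--Kawasaki equation with Dirichlet boundary conditions is proved in \cite{PW}.

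\section{Pathwise stability and existence of solutions}\label{sec:stab}

In this section we prove \eqref{stab} in Theorem~\ref{thm:stab} and construct solutions in Proposition~\ref{prop:exist}. Only these two statements are used later. The torus has volume one, $\|\cdot\|_\alpha$ is the norm of $L^\alpha(\T^d)$, and an integral with no domain or differential is taken over $\T^d$. We absorb $\sqrt\varepsilon$ into the noise.

\begin{assumption}\label{ass:noise}
The noise is $\xi=\sum_k e_kW^k$, where the $W^k$ are independent $d$-dimensional Brownian motions and $e_k\in C^1(\T^d)$. The sums $F_1=\sum_ke_k^2$ and $F_3=\sum_k|\nabla e_k|^2$ are finite and constant.
\end{assumption}

It follows that $\sum_ke_k\nabla e_k=0$, and hence
\begin{equation}\label{qv}
\sum_k|\nabla(ve_k)|^2=F_1|\nabla v|^2+F_3v^2 .
\end{equation}

\begin{assumption}\label{ass:coef}
Let $I$ be $[0,\infty)$ or $\R$, with interior $I^\circ$. Let $X=L^1(\T^d;I)$ and $p\ge2$.
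\begin{enumerate}
\item The functions $\Phi,\sigma\in C^1(\R)$ have bounded, locally Lipschitz derivatives, $\sigma(0)=0$, and $\Phi'-\frac{F_1}2(\sigma')^2\ge c_1>0$.
\item The flux $\nu\in C(I;\R^d)$ is locally Lipschitz on $I^\circ$, and $|\nu(r)|\le C(1+|r|^p)$.
\item The function $f\in C(I)$ satisfies $f(0)=0$ and $|f(r)|\le C(1+|r|)$, and $f(r)+L_fr$ is nondecreasing for some $L_f\ge0$.
\item The map $\nabla\cdot B\colon L^1\to L^\infty$ is Lipschitz with constant $L_B$. If $I=[0,\infty)$, it vanishes on $X$.
\end{enumerate}
\end{assumption}

The hypotheses of \cite[Theorem~4.17]{FGG} imply these for every $\varepsilon\le1$, apart from the qualifications on $B$ and $\nu$ made in the introduction. To see this, extend $\Phi$ and $\sigma$ oddly and, if $I=\R$, extend $f$ and $\nu$ by their values at zero.

Put $\Gamma(\rho)=f(\rho)+\nabla\cdot B(\rho)$ and $L=L_f+L_B$. For $u,v\in X$,
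\begin{equation}\label{accr}
-\int\sgn(u-v)\,(\Gamma(u)-\Gamma(v))\le L\|u-v\|_1 .
\end{equation}
It is convenient to allow a general source $g$ in place of $\Gamma(\rho)$.

\begin{definition}\label{def:sol}
Let $\rho$ be a continuous adapted $X$-valued process on $[0,T]$. Let $g$ be predictable, almost surely in $L^1((0,T)\times\T^d)$, and zero wherever $\rho\notin I^\circ$. We call $\rho$ a \emph{kinetic solution with source $g$} if the following hold.
\begin{enumerate}
\item The functions $\rho$, $\sigma^2(\rho)$ and $\nu(\rho)$ are integrable on $\Omega\times(0,T)\times\T^d$. For every $[a,b]\subset I^\circ$ we have $(\rho\vee a)\wedge b\in L^2(\Omega\times(0,T);H^1)$.
\item Almost surely, $\int\rho_t=\int\rho_0-\int_0^t\!\int g$ for all $t$.
\item There is an adapted nonnegative Radon measure $m$ in the variables $(x,r,t)\in\T^d\times I^\circ\times(0,T]$ such that $q=m+\Phi'(\rho)|\nabla\rho|^2\delta_\rho(\mathrm dr)\dd x\dd t$ satisfies $\E\,q(n\le|r|\le n+1)\to0$ as $n\to\infty$.
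\item Let $\psi\in C_c^\infty(\T^d\times I^\circ)$, $\Psi(x,r)=\int_0^r\psi(x,\eta)\dd\eta$ and $b_k=\nabla(\sigma(\rho)e_k)$. Almost surely, for all $t$,
\begin{equation}\label{kin}
\begin{aligned}
\int\Psi(x,\rho)\Big|_0^t={}&-\int_0^t\!\!\int\Big(\nabla\Phi(\rho)\cdot\nabla[\psi(x,\rho)]+\psi(x,\rho)\big(\nabla\cdot\nu(\rho)+g\big)\Big)-\int_0^t\partial_r\psi\dd m\\
&+\frac12\sum_k\int_0^t\!\!\int\partial_r\psi(x,\rho)|b_k|^2-\sum_k\int_0^t\!\!\int\psi(x,\rho)\,b_k\cdot\mathrm dW^k .
\end{aligned}
\end{equation}
\end{enumerate}
Here $\int_0^t\cdots\dd m$ is taken over $\T^d\times I^\circ\times(0,t]$. If $g=\Gamma(\rho)$, we call $\rho$ a \emph{kinetic solution of \eqref{spde}}.
\end{definition}

Equation \eqref{kin} is It\^o's formula with a defect $m$. For $I=[0,\infty)$ and $g=\Gamma(\rho)$, rewriting it in terms of $q$ gives \cite[Definition~2.7]{FGG}.

\subsection{The stability estimate}

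Fix a smooth even function $\chi$ that equals $1$ on $[0,1]$, decreases on $[1,2]$ and vanishes on $[2,\infty)$. For integers $l\ge2$ and $r\in I$, let $\zeta_l(r)=\chi(r/l)$ if $I=\R$, and $\zeta_l(r)=\chi(r/l)-\chi(lr)$ if $I=[0,\infty)$. All errors caused by this cutoff will be bounded by
\[
E_l(\rho)=\frac1l+\sup_{t\le T}\int|\rho_t|\one_{|\rho_t|>l}+\int_0^T\!\!\int(1-\zeta_l(\rho))|g|+\frac1l\,q(l\le|r|\le2l).
\]
For every kinetic solution, $E_l(\rho)\to0$ in probability. For the second term this holds because the path is compact in $L^1$, for the third by dominated convergence, and for the last by property~3.

\begin{prop}\label{prop:kato}
Let $u,v$ be kinetic solutions with sources $g^u,g^v$, and put $E=E_l(u)+E_l(v)$. Their fluxes $\nu$ may differ, provided that they agree near $\supp\zeta_l$. There is a continuous martingale $N$ with $N_0=0$ and $\langle N\rangle_T\le CE^2$ such that, almost surely for all $t\le T$,
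\begin{equation}\label{kato}
\|u_t-v_t\|_1\le\|u_0-v_0\|_1-\int_0^t\!\!\int\sgn(u-v)(g^u-g^v)+CE+N_t .
\end{equation}
The constant $C$ depends only on $T$, $F_3$ and $\sup|\sigma'|$.
\end{prop}

\begin{proof}
Since $|u-v|=u+v-2w$ with $w=u\wedge v$, we need a lower bound on $\int w$. Write $\zeta=\zeta_l$ and $Z(r)=\int_0^r\zeta$. For $\rho\in\{u,v,w\}$ put
\[
M_t(\rho)=\sum_k\int_0^t\!\!\int\zeta(\rho)\nabla(\sigma(\rho)e_k)\cdot\mathrm dW^k .
\]
For $\rho\in\{u,v\}$ and a function $\beta=\beta(r)\ge0$ put
\[
\mu=m+\big(\Phi'-\tfrac{F_1}2(\sigma')^2\big)(\rho)\,|\nabla\rho|^2\delta_\rho,\qquad
\cE^\rho_t(\beta)=\int_0^t\beta\dd\mu+\frac{F_3}2\int_0^t\!\!\int\beta(\rho)\sigma^2(\rho).
\]
Note that $0\le m\le\mu\le q$.

\emph{A smoothed minimum.} Let $\kappa$ be a standard mollifier on $\R$ supported in $[-\delta,\delta]$, with $\delta$ small. Let $H(r)=\int_{-\infty}^r\kappa$ and
\[
G(a,b)=\int_\R\zeta(\eta)H(a-\eta)H(b-\eta)\dd\eta,\qquad K=G_{ab},\qquad\beta=|\zeta'|*\kappa .
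\]
Integration by parts gives $G_{aa}+K=\int_\R\zeta'(\eta)\kappa(a-\eta)H(b-\eta)\dd\eta$. Therefore
\begin{equation}\label{hess}
0\le K\le C\delta^{-1}\one_{|a-b|\le2\delta},\qquad|G_{aa}+K|\le\beta(a),\qquad|G_{bb}+K|\le\beta(b).
\end{equation}

Let $j$ be an even mollifier on $\T^d$ and $J=j*j$. Use \eqref{kin} for $u$ and for $v$ with $\psi=j(x-y)\kappa(r-\eta)$. Apply the product rule to these two continuous semimartingales, and integrate against $\zeta(\eta)\dd y\dd\eta$. The result is It\^o's formula for $\iint J(x-x')G(u(x),v(x'))\dd x\dd x'$ with two defect terms. Since $G_{aa}\le\beta(a)$ and $G_{bb}\le\beta(b)$, these are at least $-\int_0^t\beta\dd m^u$ and $-\int_0^t\beta\dd m^v$. Derivatives of $J$ occur only in the diffusion terms. We remove them by the identity
\[
\int\nabla_xJ(x-x')\,G_a(u(x),v(x'))\dd x'=\int J(x-x')\,K(u(x),v(x'))\nabla v(x')\dd x'
\]
and its counterpart for $G_b$.

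Each remaining integrand is $J$ times a bounded continuous function of $(u(x),v(x'))$ times either an $L^1$ function of one variable or a product of $L^2$ functions of $x$ and of $x'$. This uses property~1, since $\nabla u$ occurs only where $u$ lies in a compact subset of $I^\circ$, and likewise for $v$. We may thus let $J$ tend to a Dirac mass, using It\^o's isometry for the stochastic integrals. Writing $G_{aa}=(G_{aa}+K)-K$, and likewise for $G_{bb}$, we obtain from \eqref{qv} and \eqref{hess}
\begin{align*}
\int G(u,v)\Big|_0^t\ge{}&\int_0^t\!\!\int KQ-\int_0^t\!\!\int\Big(G_a(\nabla\cdot\nu(u)+g^u)+G_b(\nabla\cdot\nu(v)+g^v)\Big)\\
&-\sum_k\int_0^t\!\!\int(G_ab_k^u+G_bb_k^v)\cdot\mathrm dW^k-\cE^u_t(\beta)-\cE_t^v(\beta),
\end{align*}
where
\[
Q=\nabla(u-v)\cdot\nabla(\Phi(u)-\Phi(v))-\tfrac{F_1}2|\nabla(\sigma(u)-\sigma(v))|^2-\tfrac{F_3}2(\sigma(u)-\sigma(v))^2 .
\]

\emph{The limit $\delta\to0$.} If we replace $\Phi'(v),\sigma'(v),\sigma(v)$ by their values at $u$, then $Q$ becomes nonnegative by coercivity. Hence $Q\ge-C_l|u-v|(1+|\nabla u|^2+|\nabla v|^2)$ on the support of $K$. Since $K|u-v|\le C\one_{0<|u-v|\le2\delta}$, dominated convergence gives $\liminf\int_0^t\!\int KQ\ge0$. Moreover, with $h=\one_{u<v}+\frac12\one_{u=v}$,
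\[
G(u,v)\to Z(w)+\text{const},\qquad G_a\to h\,\zeta(w),\qquad G_b\to(1-h)\zeta(w)
\]
boundedly, and $\beta\to|\zeta'|$ uniformly. Because $h\nabla u+(1-h)\nabla v=\nabla w$, the stochastic integral tends to $M_t(w)$, and the flux terms tend to $\int\zeta(w)\nabla\cdot\nu(w)=0$. We conclude that
\begin{equation}\label{minineq}
\int Z(w)\Big|_0^t\ge-\int_0^t\!\!\int\zeta(w)\big(hg^u+(1-h)g^v\big)-M_t(w)-\cE_t^u(|\zeta'|)-\cE_t^v(|\zeta'|).
\end{equation}

\emph{The cutoff terms.} Let $\Lambda(r)=\int_0^r\zeta'\sigma$. Since $|r\zeta'(r)|\le C$ and $|\sigma(r)|\le C|r|$,
\begin{equation}\label{small}
|r-Z(r)|+|\zeta'(r)|\sigma^2(r)+|\Lambda(r)|\le C\big(l^{-1}+|r|\one_{|r|>l}\big).
\end{equation}
Integration by parts gives $\int\zeta(\rho)\nabla(\sigma(\rho)e_k)=\int\Lambda(\rho)\nabla e_k$. By Minkowski's inequality,
\[
\langle M(\rho)\rangle_T\le F_3\int_0^T\|\Lambda(\rho)\|_1^2\dd t\le CE^2\qquad\text{for }\rho\in\{u,v,w\}.
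\]
For $\rho\in\{u,v\}$, equation \eqref{kin} with $\psi=\zeta$ and property~2 give
\[
\int_0^t\zeta'\dd\mu=\int(\rho-Z(\rho))\Big|_0^t+\int_0^t\!\!\int\Big((1-\zeta(\rho))g+\tfrac{F_3}2\zeta'(\rho)\sigma^2(\rho)\Big)-M_t(\rho).
\]
As $|\zeta'|\le\zeta'+Cl^{-1}\one_{l\le|r|\le2l}$, it follows from \eqref{small} that $\cE_t^\rho(|\zeta'|)\le CE-M_t(\rho)$. Thus \eqref{minineq} becomes
\[
\int w\Big|_0^t\ge-\int_0^t\!\!\int\big(hg^u+(1-h)g^v\big)-CE-\tfrac12N_t,\qquad N=2\big(M(w)-M(u)-M(v)\big).
\]
Property~2 and the identity $1-2h=\sgn(u-v)$ now give \eqref{kato}.
\end{proof}

\begin{theorem}\label{thm:stab}
Any two kinetic solutions of \eqref{spde}, with possibly random initial data, satisfy \eqref{stab} almost surely for all $t\le T$.
\end{theorem}

\begin{proof}
Let $l\to\infty$ in \eqref{kato}. Then $E$ tends to zero in probability, and therefore so do $\langle N\rangle_T$ and $\sup_t|N_t|$. Conclude by \eqref{accr} and Gr\"onwall's lemma.
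\end{proof}

\subsection{Existence of solutions}

We use two standard facts.

\begin{itemize}
\item \emph{The Krylov--Rozovskii theorem} \cite[Theorem~4.2.4 and its proof]{LR}. Let $V\subset\mathcal H\subset V^*$ be a Gelfand triple of separable Hilbert spaces. Let $A\colon V\to V^*$ and $\Sigma\colon V\to L_2(\ell^2;\mathcal H)$ be Lipschitz, and suppose that for some $c>0$
\[
2\langle A(u)-A(v),u-v\rangle+\|\Sigma(u)-\Sigma(v)\|^2\le C\|u-v\|_{\mathcal H}^2-c\|u-v\|_V^2 .
\]
Then $\mathrm du=A(u)\dd t+\Sigma(u)\dd W$ has a unique solution in $L^2(\Omega\times(0,T);V)$ for each $u_0\in\mathcal H$, and it is the weak limit of its Galerkin approximations.

\item \emph{It\^o's formula} \cite{Kry}, \cite[Appendix~A]{DHV}. Let $\rho\in L^2(\Omega\times(s,T);H^1)$ be adapted, with $\rho_s\in L^2(\Omega;L^2)$. Suppose that $\mathrm d\rho=(\nabla\cdot a+a_0)\dd t+\sum_ka_k\cdot\mathrm dW^k$ in distributions, where $a$, $a_0$ and $(a_k)_{k\ge1}$ are adapted and square integrable. Then $\rho$ is continuous in $L^2$, and It\^o's formula holds for $\int\phi\,S(\rho)$ whenever $\phi$ is smooth and $S\in C^2(\R)$ has bounded second derivative.
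\end{itemize}
For an equation of the form \eqref{spde}, the second fact yields \eqref{kin} with $m=0$, because sums of products are dense among the test functions.

\begin{prop}\label{prop:exist}
For every $\rho_0\in L^p(\T^d;I)$, equation \eqref{spde} has a kinetic solution that starts at $\rho_0$ and is adapted to the noise.
\end{prop}

\begin{proof}
\emph{Lipschitz approximations.} If $I=\R$, let $\nu_n(r)=\nu((r\vee-n)\wedge n)$. If $I=[0,\infty)$, let $\nu_n(r)=\nu((r\vee\frac1n)\wedge n)$, replace $B$ by zero, and set $f=0$ on the negative axis. Let $f_n$ interpolate $f$ linearly on $\frac1n\mathbb Z\cap[-n,n]$ and be constant beyond $\pm n$.

Take $V=L^2$ and $\mathcal H=H^{-1}$, with norm $\|(1-\Delta)^{-1/2}\cdot\|_2$. Then $\sum_k\|\nabla(ve_k)\|_{\mathcal H}^2\le F_1\|v\|_2^2$. By coercivity and the Cauchy--Schwarz inequality,
\[
2(\Phi(a)-\Phi(b))(a-b)-F_1(\sigma(a)-\sigma(b))^2\ge2c_1(a-b)^2 .
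\]
For the equation with coefficients $\nu_n,f_n$, all other terms in the monotonicity condition are at most $C_n\|u-v\|_2\|u-v\|_{\mathcal H}$. That equation therefore has a solution $\rho_n$ starting at $\rho_0$. It\^o's formula for $\|\cdot\|_2^2$, together with \eqref{qv} and coercivity, bounds its Fourier--Galerkin approximations in $L^2(\Omega\times(0,T);H^1)$, so $\rho_n$ lies in this space. Hence $\rho_n$ is a real-valued kinetic solution with flux $\nu_n$, source $g_n=f_n(\rho_n)+\nabla\cdot B(\rho_n)$ and $m=0$.

Compare $\rho_n$ with $v=0$, $g^v=0$ in \eqref{kato}, for the interval $\R$, and let $l\to\infty$. This gives
\[
\|\rho_n(t)\|_1\le\|\rho_0\|_1-\int_0^t\!\!\int\sgn(\rho_n)g_n .
\]
By Gr\"onwall's lemma, $\|\rho_n(t)\|_1\le C$, and so $|g_n|\le C(1+|\rho_n|)$. Here and below, constants are deterministic and independent of $n$. If $I=[0,\infty)$, the right-hand side above equals $\int\rho_n(t)$, and hence $\rho_n\ge0$.

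\emph{Moments.} Let $\alpha\ge2$, $S(0)=S'(0)=0$ and $S''(r)=(|r|\wedge R)^{\alpha-2}$. Then $r^2S''+(1+|r|)|S'|\le C_\alpha(1+S)$. In It\^o's formula for $\int S(\rho_n)$ the flux term vanishes, so for $C=C(\alpha)$ large
\[
e^{-Ct}\Big(1+\int S(\rho_n(t))\Big)+c_1\int_0^te^{-Cs}\int S''(\rho_n)|\nabla\rho_n|^2\dd x\dd s
\]
is a nonnegative supermartingale. The case $\alpha=2$ bounds $\sup_t\|\rho_n(t)\|_2$ in probability. Letting $R\to\infty$ gives
\begin{equation}\label{mom}
\sup_{s\le t\le T}\E\|\rho_n(t)\|_\alpha^\alpha+\E\int_s^T\big\||\rho_n|^{\alpha/2}\big\|_{H^1}^2\dd t\le C_\alpha\big(1+\E\|\rho_n(s)\|_\alpha^\alpha\big).
\end{equation}
With $\gamma=1/(d+1)$, the inequalities of H\"older and Sobolev give
\[
\|\rho_n\|_{\alpha+\gamma}^{\alpha+\gamma}\le\|\rho_n\|_1^\gamma\,\big\||\rho_n|^{\alpha/2}\big\|_{2/(1-\gamma)}^2\le C\big\||\rho_n|^{\alpha/2}\big\|_{H^1}^2 .
\]
Thus a bound on the moment of order $\alpha$ at time $s$ yields a bound on the moment of order $\alpha+\gamma$ at some time in any given interval $(s,s')$, and by \eqref{mom} on all of $[s',T]$. Iterating from $\alpha=2$, we find
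\begin{equation}\label{allmom}
\sup_n\sup_{s\le t\le T}\E\|\rho_n(t)\|_\alpha^\alpha<\infty\qquad\text{for all }s>0,\ \alpha\ge2 .
\end{equation}

\emph{Convergence.} For $n>2l$ we have $\nu_n=\nu$ near $\supp\zeta_l$, and
\[
E_l(\rho_n)\le\frac Cl\Big(1+\sup_t\|\rho_n\|_2^2+\int_0^T\|\nabla\rho_n\|_2^2\dd t\Big)+T\sup_{[0,3/l]}|f| .
\]
This tends to zero in probability as $l\to\infty$, uniformly in $n>2l$. Also $\E\int_0^T\|g_n-\Gamma(\rho_n)\|_1\dd t\to0$, by the $L^2$ bound and the locally uniform convergence of $f_n$. Apply \eqref{kato} to $\rho_n$ and $\rho_{n'}$, and use \eqref{accr} and Gr\"onwall's lemma. It follows that $(\rho_n)$ is Cauchy in probability in $C([0,T];X)$.

By \eqref{mom} with $s=0$, the limit $\rho$ lies in $L^2(\Omega\times(0,T);H^1)$ and in $L^p(\Omega\times(0,T)\times\T^d)$. It therefore has properties 1--3 of Definition~\ref{def:sol}, with $g=\Gamma(\rho)$ and $m=0$. For $s>0$, \eqref{allmom} shows that $\Phi(\rho_n),\sigma(\rho_n),\nu_n(\rho_n),g_n$ converge to $\Phi(\rho),\sigma(\rho),\nu(\rho),\Gamma(\rho)$ in $L^2(\Omega\times(s,T)\times\T^d)$. So $\rho$ solves \eqref{spde} in distributions on $[s,T]$, and It\^o's formula gives \eqref{kin} on that interval. Since $\psi$ has compact support and $\rho$ is continuous in $L^1$, we may let $s\to0$.
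\end{proof}

By Theorem~\ref{thm:stab} the solution is unique, and so it is defined for all times.

\begin{remark}[The state space]\label{rem:B}
The condition on $B$ for $I=[0,\infty)$ cannot be dropped. Suppose that $\nabla\cdot B(\rho_*)\ne0$ for some $\rho_*\ge0$. This function has mean zero, so it is positive at some Lebesgue point. Truncate $\rho_*$ at a large height and set it to zero on a small ball about that point. We obtain a bounded $\rho_0\ge0$ and a smooth $\phi\ge0$, supported in the ball, with $\int\phi\,\nabla\cdot B(\rho_0)>0$. For the real-valued solution starting at $\rho_0$, the quantity $\E\int\phi\rho_t$ vanishes at $t=0$ and has negative derivative there. Hence this solution leaves $L^1_+$.

Nor does it help to use only test functions that vanish near $r=0$. Take $d=1$, $\Phi(r)=r$, $\sigma=\nu=f=0$ and $B\equiv b$, where $b$ is smooth and $b'=-1$ on $[0,\frac12]$. For small $a$, let $Y_c$ solve $Y''+cY'=-1$ on $(0,a)$ with zero boundary values, and extend it by zero. For $c\in\{0,a\}$, the wave $Y_c(x-ct)$ has constant mass and solves \eqref{spde} where it is positive, for $t\le1$. It is thus a solution in the sense of \cite[Definition~2.7]{FGG}. By scaling, the two waves start at $L^1$ distance $O(a^5)$. At time $1$ they no longer overlap, so their distance is at least $\|Y_0\|_1=a^3/12$. Hence \eqref{stab} fails for every $L$.

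The discrepancy arises because the proof of \cite[Theorem~2.10]{FGG}, which treats a drift $\nabla\cdot(\lambda(\rho)B(\rho))$, uses $\lambda(0)=0$, whereas \cite[Section~4]{FGG} takes $\lambda\equiv1$.
\end{remark}

\section{Stochastic flows and RDS}\label{sec:rds}

In this section we pass from pathwise stability to an RDS. The argument does not refer to the equation.

Let $(\Omega,\cF^0,\PP)$ be the two-sided Wiener space of $(W^k)$, with its uncompleted Borel $\sigma$-algebra. The shifts $\theta_s\omega=\omega(s+\cdot)-\omega(s)$ form a jointly measurable, measure-preserving flow. Let $\cF_{s,t}$ be the completed $\sigma$-algebra of the increments on $[s,t]$. For $s,t\ge0$, the $\sigma$-algebra $\theta_s^{-1}\cF_{0,t}=\cF_{s,s+t}$ is independent of $\cF_{0,s}$.

\begin{definition}
A \emph{continuous RDS} on a metric space $X$ is a jointly measurable map $\varphi\colon[0,\infty)\times X\times\Omega\to X$ such that, for every $\omega$, the map $\varphi(\cdot,\cdot,\omega)$ is continuous and
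\[
\varphi(0,x,\omega)=x,\qquad\varphi(t+s,x,\omega)=\varphi(t,\varphi(s,x,\omega),\theta_s\omega)\qquad(s,t\ge0,\ x\in X).
\]
\end{definition}

\begin{assumption}\label{ass:flow}
Let $X$ be a closed subset of a separable Banach space, let $D\subset X$ be countable and dense, and let $L\ge0$. For $x\in D$, let $U^x\colon\Omega\to C([0,\infty);X)$ be $\cF^0$-measurable and adapted to $(\cF_{0,t})$, with $U^x_0=x$. For $s,t\in\R$ put
\[
U^x_{s,t}(\omega)=U^x_{(t-s)^+}(\theta_s\omega).
\]
We assume that for each fixed $r\le s$, almost surely,
\begin{equation}\label{H}
\|U^x_{r,t}-U^y_{s,t}\|\le e^{L(t-s)}\|U^x_{r,s}-y\|\qquad\text{for all }x,y\in D,\ t\ge s.
\end{equation}
By stationarity it suffices to check this for $r=0$.
\end{assumption}

\begin{theorem}\label{thm:abstract}
Under Assumption~\ref{ass:flow} there is a continuous RDS $\varphi$ on $X$ such that $\varphi(t,\cdot,\omega)$ is $e^{Lt}$-Lipschitz for all $t$ and $\omega$, and $\varphi(\cdot,x,\omega)=U^x(\omega)$ almost surely for every $x\in D$.
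\end{theorem}

\subsection{Continuity in the initial time}

Fix $x\in D$ and omit it from the notation.

\begin{lemma}[Exit probabilities]\label{lem:ray}
For every $\delta>0$,
\[
\pi_\delta(h):=\PP\Big(\sup_{t\le h}\|U_t-x\|>4\delta\Big)=o(h)\qquad\text{as }h\to0 .
\]
\end{lemma}

\begin{proof}
Let $\tau=\inf\{t:\|U_t-x\|>\delta\}$ and $\tau'=\inf\{t:\|U_t-x\|>2\delta\}$, and suppose that $e^{Lh}\le2$. For $j\ge0$, the event
\[
A_j=\Big\{\sup_{jh\le t\le(j+1)h}\|U_{jh,t}-x\|>4\delta\Big\}
\]
has probability $\pi_\delta(h)$ and is independent of $\{\tau\ge jh\}\in\cF_{0,jh}$. On $\{\tau\ge jh\}$, \eqref{H} gives $\|U_t-U_{jh,t}\|\le2\delta$ for $jh\le t\le(j+1)h$. If $A_j$ also occurs, then $jh\le\tau<\tau'\le(j+1)h$. These events are disjoint for different $j$, so
\[
\frac{\E[\tau\wedge1]}h\,\pi_\delta(h)\le\sum_{j\ge0}\PP(\tau\ge jh)\,\pi_\delta(h)\le\PP(\tau<\tau'\le\tau+h).
\]
The right-hand side tends to zero with $h$, and $\tau>0$ by continuity.
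\end{proof}

\begin{lemma}[Uniformity in the initial time]\label{lem:unif}
For every $N\in\mathbb N$, almost surely,
\[
\varpi^x_N(h):=\esup_{|s|\le N}\ \sup_{s\le t\le s+h}\|U_{s,t}-x\|\longrightarrow0\qquad\text{as }h\to0,
\]
where the essential supremum refers to Lebesgue measure.
\end{lemma}

\begin{proof}
Let $e^{Lh}\le2$. Outside an event of probability at most $(2N/h+2)\pi_\delta(2h)$, we have $\|U_{jh,t}-x\|\le4\delta$ for all integers $j$ with $-N-h<jh\le N$ and all $t\le jh+2h$. By Fubini's theorem, almost surely, \eqref{H} holds with $r=jh$ for almost every $s\in[jh,jh+h)$. For such $s$ and for $s\le t\le s+h$,
\[
\|U_{s,t}-x\|\le\|U_{s,t}-U_{jh,t}\|+\|U_{jh,t}-x\|\le2\|U_{jh,s}-x\|+4\delta\le12\delta .
\]
By Lemma~\ref{lem:ray}, $\varpi^x_N(h)\to0$ in probability. It is monotone in $h$, so it converges almost surely.
\end{proof}

\subsection{The flow and cocycle properties}

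\begin{proof}[Proof of Theorem~\ref{thm:abstract}]
Let $\Omega_0$ be the set of $\omega$ for which \eqref{H} holds for Lebesgue-almost every pair $r\le s$, and $\varpi^x_N(1/n)\to0$ for all $x\in D$ and all $N$. By Fubini's theorem and Lemma~\ref{lem:unif}, $\Omega_0\in\cF^0$ and $\PP(\Omega_0)=1$. By definition,
\begin{equation}\label{shift}
U^x_{s,t}(\theta_a\omega)=U^x_{s+a,t+a}(\omega)\qquad\text{for all }a,s,t,\omega .
\end{equation}
Since Lebesgue measure is translation invariant, $\theta_a\Omega_0=\Omega_0$ for every $a$.

Fix $\omega\in\Omega_0$ and $x\in D$. By \eqref{H}, for almost every $(r,s)\in[-N,N]^2$ with $|r-s|\le1/n$,
\[
\sup_{|t|\le N}\|U^x_{r,t}-U^x_{s,t}\|\le e^{2LN}\varpi_N^x(1/n).
\]
For large $n$, the averages $n\int_{s-1/n}^sU^x_{r,t}\dd r$ are therefore well defined and continuous in $(s,t)\in[1-N,N]^2$. For almost every $s$ they differ from $U^x_{s,t}$ by at most the same bound, so they converge uniformly on this square. Hence there is a continuous function $(s,t)\mapsto\phi_{s,t}(\omega)x$ from $\R^2$ to $X$ such that
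\begin{equation}\label{version}
\phi_{s,\cdot}(\omega)x=U^x_{s,\cdot}(\omega)\qquad\text{for almost every }s,
\end{equation}
and there is only one such function.

By continuity, $\phi_{s,s}x=x$ and, for \emph{all} $r\le s\le t$ and $x,y\in D$,
\begin{equation}\label{Hphi}
\|\phi_{r,t}x-\phi_{s,t}y\|\le e^{L(t-s)}\|\phi_{r,s}x-y\| .
\end{equation}
The case $r=s$ shows that $\phi_{s,t}$ extends to an $e^{L(t-s)}$-Lipschitz map of $X$. The extension is jointly continuous in $(s,t,x)$, and \eqref{Hphi} holds for all $x,y\in X$. Taking $y=\phi_{r,s}x$ gives the flow property
\[
\phi_{r,t}=\phi_{s,t}\circ\phi_{r,s}.
\]
Uniqueness in \eqref{version}, together with \eqref{shift}, gives
\[
\phi_{s,t}(\theta_a\omega)=\phi_{s+a,t+a}(\omega).
\]

Define $\varphi(t,x,\omega)=\phi_{0,t}(\omega)x$ on $\Omega_0$, and $\varphi(t,x,\omega)=x$ on its invariant complement. The last two identities give the cocycle property for every $\omega$. For $x\in D$, the variable $\varphi(t,x,\cdot)$ is $\cF^0$-measurable, being a limit of the averages above on $\Omega_0$. Continuity in $(t,x)$ then gives joint measurability.

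Finally, for $x\in D$ let $\Omega_x=\{\omega:\varphi(\cdot,x,\omega)=U^x(\omega)\}$. If $\omega\in\Omega_0$, then \eqref{version} says that $\theta_s\omega\in\Omega_x$ for almost every $s$. Hence $\PP(\Omega_x)=\E\int_0^1\one_{\Omega_x}(\theta_s\omega)\dd s=1$.
\end{proof}

\subsection{Generation of a random dynamical system}

\begin{theorem}\label{thm:rds}
Under Assumptions~\ref{ass:noise} and~\ref{ass:coef} there is a continuous RDS $\varphi$ on $X=L^1(\T^d;I)$ over $(\Omega,\cF^0,\PP,\theta)$ such that, for all $\omega\in\Omega$, $t\ge0$ and $\rho_0^1,\rho_0^2\in X$,
\[
\|\varphi(t,\rho_0^1,\omega)-\varphi(t,\rho_0^2,\omega)\|_1\le e^{(L_f+L_B)t}\|\rho_0^1-\rho_0^2\|_1 .
\]
For every $\rho_0\in L^p(\T^d;I)$, equation \eqref{spde} has a unique kinetic solution $\rho$ starting at $\rho_0$, and almost surely $\rho_t=\varphi(t,\rho_0,\cdot)$ for all $t\ge0$.
\end{theorem}

\begin{proof}
Existence and uniqueness are Proposition~\ref{prop:exist} and Theorem~\ref{thm:stab}. Let $D\subset L^p(\T^d;I)$ be countable and dense in $X$, and let $U^x$ be an $\cF^0$-measurable version of the solution starting at $x\in D$.

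Fix $s\ge0$. The shift $\theta_s$ carries It\^o integrals on $[0,t]$ to It\^o integrals on $[s,s+t]$, as one checks on elementary integrands. So $U^y_{s,\cdot}$ is a kinetic solution on $[s,\infty)$ starting at $y$. The restriction of $U^x$ to $[s,\infty)$ is a kinetic solution starting at $U^x_s$. Theorem~\ref{thm:stab}, with initial time $s$, gives \eqref{H} for $r=0$. Theorem~\ref{thm:abstract} now provides $\varphi$.

If $\rho$ is the solution starting at $\rho_0$, then almost surely $\|\rho_t-\varphi(t,x,\cdot)\|_1\le e^{Lt}\|\rho_0-x\|_1$ for all $t\ge0$ and $x\in D$. Let $x\to\rho_0$.
\end{proof}

\begin{remark}\label{rem:DK}
This proof applies whenever existence and pathwise stability are known. For the equation of Example~\ref{ex:DK}, it is shown in \cite[Theorem~1.1 and Section~4]{FG24} that a kinetic solution, continuous in $L^1$, exists for every nonnegative $\rho_0\in L^2$, and that any two solutions, also with random initial data, satisfy \eqref{stab} with $L=0$. The claim of the example follows.
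\end{remark}

\section{Ergodicity}

\subsection{An abstract criterion}

Let $(X,d)$ be a separable metric space, not necessarily complete. Let $(\rho^x)_{x\in X}$ be a time-homogeneous Markov process with continuous paths, defined on one probability space, with transition semigroup $P_t$.

\begin{assumption}\label{ass:erg}
There is a dense set $D\subset X$ such that the following hold.
\begin{enumerate}
\item \emph{Non-expansivity.} For all $x,y\in X$ and $t\ge0$, almost surely $d(\rho^x_t,\rho^y_t)\le d(x,y)$.
\item \emph{Tightness.} For $x\in D$, the measures $\frac1T\int_0^TP_t(x,\cdot)\dd t$, $T\ge1$, are tight.
\item \emph{Support property.} There are measurable curves $u^x\colon[0,\infty)\to X$, $x\in D$, such that $d(u^x_t,u^y_t)\to0$ as $t\to\infty$, and $\PP\big(\int_0^Td(\rho^x_t,u^x_t)\dd t\le\delta\big)>0$ for all $T,\delta>0$.
\end{enumerate}
\end{assumption}

The hypotheses of \cite[Theorem~5.9]{FGG} imply these with $D=X$. Tightness follows from their dissipation estimate by Markov's inequality, and the strong Markov property is not needed.

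\begin{theorem}\label{thm:erg}
Under Assumption~\ref{ass:erg} there is a unique invariant probability measure $\mu^*$, and $P_t^*\mu\to\mu^*$ weakly for every probability measure $\mu$ on $X$.
\end{theorem}

\begin{proof}
Let $Q_s=P_s\otimes P_s$ be the semigroup of two independent copies. We first claim that for all $z\in X\times X$ and $\delta>0$ there is a rational $s$ with
\begin{equation}\label{access}
Q_s(z,\{d<\delta\})>0 .
\end{equation}
Let $z=(x,y)\in D\times D$, and choose $T$ with $d(u^x_t,u^y_t)\le\delta/4$ on $[T,T+1]$. By the support property and independence, with positive probability the distance between the two copies has integral at most $3\delta/4$ over $[T,T+1]$. The paths are continuous, so \eqref{access} follows. Density and non-expansivity extend it to all $z$.

Let $\mathcal L$ be the set of $1$-Lipschitz functions from $X$ to $[0,1]$. Since $P_t\mathcal L\subset\mathcal L$, the pseudometrics
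\[
w_t(x,y)=\sup_{F\in\mathcal L}|P_tF(x)-P_tF(y)|
\]
decrease, as $t\to\infty$, to a pseudometric $w\le d\wedge1$. In particular $w$ is continuous. From $w_{t+s}\le Q_sw_t$ we get $w\le Q_sw$.

Fix $z_0\in D\times D$. The averages $\frac1T\int_0^TQ_s(z_0,\cdot)\dd s$ are tight, and $Q_s$ preserves bounded Lipschitz functions. They therefore have a $Q$-invariant limit point $\pi$ as $T\to\infty$, and $w(z_0)\le\int w\dd\pi$. By invariance,
\[
\iint(w(z')-w(z))^2\,Q_s(z,\mathrm dz')\,\pi(\mathrm dz)=2\int w\,(w-Q_sw)\dd\pi\le0 .
\]
So for $\pi$-almost every $z$ and every rational $s$, we have $w=w(z)$ almost surely under $Q_s(z,\cdot)$. Since $w\le d$, \eqref{access} forces $w(z)=0$. Hence $w(z_0)=0$, and $w\equiv0$ by continuity.

A marginal $\mu^*$ of $\pi$ is invariant for $P_t$. For any $\mu$ and any $F\in\mathcal L$,
\[
\Big|\int P_tF\dd\mu-\int F\dd\mu^*\Big|\le\int w_t\dd(\mu\otimes\mu^*)\longrightarrow0 .
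\]
This proves weak convergence, and with it uniqueness.
\end{proof}

\subsection{Application to conservative SPDEs}

\begin{cor}\label{cor:erg}
Let $\varphi$ be the RDS of Theorem~\ref{thm:rds} with $f=B=0$, or any mass-preserving RDS on $L^1_+$ obtained from Theorem~\ref{thm:abstract} with $L=0$. Write $\rho^x_t=\varphi(t,x,\cdot)$ and $X=\{\rho\in L^1_+:\int\rho=\bar\rho\}$, where $\bar\rho>0$. Suppose that the support property holds on a dense set $D\subset X$, and that
\[
\E\int_0^T\|\nabla\Phi_2(\rho^x_t)\|_2^2\dd t\le C_x(1+T)\qquad(x\in D,\ T>0),
\]
where $\Phi_2\ge0$ is continuous and strictly increasing, with $\Phi_2(r)\ge c\sqrt r$ for some $c>0$ and all large $r$. Then the conclusion of Theorem~\ref{thm:erg} holds on $X$.
\end{cor}

\begin{proof}
The Markov property follows from the cocycle identity and the independence of increments. For tightness it suffices to show that $\{\rho\in X:\|\nabla\Phi_2(\rho)\|_2\le R\}$ is relatively compact. For $\rho$ in this set, $\Phi_2(\rho)\le\Phi_2(2\bar\rho)$ on at least half of the torus, so $\Phi_2(\rho)$ is bounded in $H^1$ by Poincar\'e's inequality. Any sequence in the set thus has a subsequence $(\rho_n)$ along which $\Phi_2(\rho_n)$ converges in $L^2$ and almost everywhere. Then $\rho_n$ converges almost everywhere, and also in $L^1$ because $\rho_n\le C(1+\Phi_2(\rho_n)^2)$.
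\end{proof}

This corresponds to \cite[Theorem~5.12]{FGG}, which is stated on a dense subset of $X$, the $L^p$ functions of finite entropy. We work on $X$ itself, where the compactness holds, and do not claim that $\mu^*$ is carried by that subset.

\begin{thebibliography}{FGG22}

\bibitem[AS95]{AS} L.~Arnold and M.~Scheutzow. Perfect cocycles through stochastic differential equations. \emph{Probab. Theory Related Fields} 101 (1995), 65--88.

\bibitem[BKS10]{BKS} H.~Bessaih, R.~Kapica and T.~Szarek. The stability of some stochastic processes. arXiv:1012.3202, 2010.

\bibitem[DHV16]{DHV} A.~Debussche, M.~Hofmanov\'a and J.~Vovelle. Degenerate parabolic stochastic partial differential equations: quasilinear case. \emph{Ann. Probab.} 44 (2016), 1916--1955.

\bibitem[DKP22]{DKP} A.~Djurdjevac, H.~Kremp and N.~Perkowski. Weak error analysis for a nonlinear SPDE approximation of the Dean--Kawasaki equation. arXiv:2212.11714, 2022.

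\bibitem[FG19]{FG19} B.~Fehrman and B.~Gess. Well-posedness of nonlinear diffusion equations with nonlinear, conservative noise. \emph{Arch. Ration. Mech. Anal.} 233 (2019), 249--322.

\bibitem[FG24]{FG24} B.~Fehrman and B.~Gess. Well-posedness of the Dean--Kawasaki and the nonlinear Dawson--Watanabe equation with correlated noise. \emph{Arch. Ration. Mech. Anal.} 248 (2024). arXiv:2108.08858.

\bibitem[FGG22]{FGG} B.~Fehrman, B.~Gess and R.~S.~Gvalani. Ergodicity and random dynamical systems for conservative SPDEs. arXiv:2206.14789, 2022.

\bibitem[Fla96]{Fla} F.~Flandoli. Stochastic flows for nonlinear second-order parabolic SPDE. \emph{Ann. Probab.} 24 (1996), 547--558.

\bibitem[KS97]{KS} G.~Kager and M.~Scheutzow. Generation of one-sided random dynamical systems by stochastic differential equations. \emph{Electron. J. Probab.} 2 (1997), no.~8.

\bibitem[KPS10]{KPS} T.~Komorowski, S.~Peszat and T.~Szarek. On ergodicity of some Markov processes. \emph{Ann. Probab.} 38 (2010), 1401--1443.

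\bibitem[Kry13]{Kry} N.~V.~Krylov. A relatively short proof of It\^o's formula for SPDEs and its applications. \emph{Stoch. Partial Differ. Equ. Anal. Comput.} 1 (2013), 152--174.

\bibitem[KS18]{KuS} A.~Kulik and M.~Scheutzow. Generalized couplings and convergence of transition probabilities. \emph{Probab. Theory Related Fields} 171 (2018), 333--376.

\bibitem[Kun90]{Kun} H.~Kunita. \emph{Stochastic Flows and Stochastic Differential Equations}. Cambridge University Press, 1990.

\bibitem[LPW26]{LPW} X.~Lin, S.~Popat and Z.~Wu. A pathwise solution theory and quenched regularity for kinetic equations driven by rough signals. arXiv:2612.02125, 2026.

\bibitem[LSV21]{LSV} C.~Ling, M.~Scheutzow and I.~Vorkastner. The perfection of local semi-flows and local random dynamical systems with applications to SDEs. arXiv:2109.00206, 2021.

\bibitem[LR15]{LR} W.~Liu and M.~R\"ockner. \emph{Stochastic Partial Differential Equations: An Introduction}. Springer, 2015.

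\bibitem[PW25]{PW} S.~Popat and Z.~Wu. Ergodicity for the Dean--Kawasaki equation with Dirichlet boundary conditions: taming the square-root. arXiv:2512.12861, 2025.

\bibitem[Ray56]{Ray} D.~Ray. Stationary Markov processes with continuous paths. \emph{Trans. Amer. Math. Soc.} 82 (1956), 452--493.

\end{thebibliography}

\end{document}
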